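\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\SCover}{\textsc{StateCover}}
\newcommand{\CCover}{\textsc{ConfCover}}
\newcommand{\pspace}{\textsc{PSpace}}

\title{Short Proofs for the Safety Verification\\ of Wait-Only Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider networks of arbitrarily many identical finite-state processes that
communicate by broadcast and by non-blocking rendez-vous. Their protocol is
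\emph{Wait-Only} if sending and receiving never happen from the same state. For
such protocols, Guillou, Sangnier and Sznajder proved that state coverability is
P-complete, that configuration coverability is \pspace-complete, and that the
latter becomes P-complete in the absence of broadcasts. We give short,
self-contained proofs of the three results. The \pspace\ bound comes from a
single rule: add one process, take one step, forget one process. Without
broadcasts, we show that the only obstructions to covering a multiset of
coverable states are mutual exclusion invariants, which can be read off the
strongly connected components of a graph.
\end{abstract}

\section{Introduction}

A parameterized system has to be correct whatever the number of its processes.
Checking this is undecidable in general~\cite{AK86}, but it becomes feasible
when the processes are anonymous and communicate in simple ways. For pairwise
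rendez-vous without a controller, German and Sistla~\cite{GS92} compute the
coverable states in polynomial time by saturation. With broadcasts,
coverability is still decidable~\cite{EFM99}, but it is
Ackermann-hard~\cite{SS13}. Delzanno, Raskin and Van Begin~\cite{DRV02} model
Java threads by combining broadcast with \emph{non-blocking} rendez-vous, in
which a message is lost if nobody is waiting for it. With this last primitive
alone, coverability is \textsc{ExpSpace}-complete~\cite{GSS23}.

Since a suspended thread does nothing until it is woken up, Guillou, Sangnier
and Sznajder~\cite{GSS23} singled out the \emph{Wait-Only} protocols, whose
receiving states cannot send. They determined the complexity of coverability
for this class in~\cite{GSS24}, whose extended version also contains the full
treatment of the broadcast-free case from~\cite{GSS23}. They study
synchronization and repeated coverability in~\cite{GSS25}.

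Their proofs for configuration coverability are long. The \pspace\ algorithm
explores pairs made of a multiset and a growing set of states. It uses three
kinds of abstract transitions, and its completeness proof has eight cases. The
polynomial algorithm for rendez-vous iterates an operator on \emph{token-sets},
defined by two tables of rules, some of which involve three tokens. One must
then prove that this operator preserves a consistency condition, makes
progress, and is sound and complete.

\paragraph{Our contributions.}
We reprove the complexity results of~\cite{GSS24} in full, lower bounds
included. The only facts we import are Savitch's theorem and the hardness of
two classical problems.

For general Wait-Only protocols, we compute the coverable states once and for
all, so that an abstract configuration is just a multiset of the same size as
the target. There is one abstract rule. It is sound because a sender can always
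be supplied. It is complete because a step, as seen by $K$ processes, can
always be explained with $K+1$ processes.

For rendez-vous protocols, we dispense with token-sets. A rendez-vous with a
supplied sender turns one process into two, and this defines a graph on the
states. One argument about a minimal uncoverable multiset shows that it has two
processes in a strongly connected component that can never hold more than one.
This yields both an explicit description of the coverable configurations and
the polynomial algorithm.

Several ideas are borrowed. From~\cite{GSS24} we take the parking of a process
in a state where it cannot receive (Lemma~\ref{lem:helper} is a form of their
copypaste property), the saturation algorithm for states, the tracking of $K$
processes with a possible exchange of a receiver for a sender, and the use of
automata intersection for \pspace-hardness. Passing from $K$ processes to $K+1$
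and projecting back is the scheme of view abstraction~\cite{AHH13}. Mutual
exclusion sets are a familiar kind of structural invariant, see for
instance~\cite{BEISW20}. To our knowledge, the characterization in
Section~\ref{sec:rdv} and its proof are new.

\paragraph{Organisation of the paper.}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:prelim} proves
the two lemmas on which all upper bounds rest. Section~\ref{sec:state} deals
with state coverability, Section~\ref{sec:conf} with configuration
coverability, and Section~\ref{sec:rdv} with protocols that have no broadcast.

\section{Model and verification problems}\label{sec:model}

Multisets over a finite set $Q$ are elements of $\nat^Q$. They are added
pointwise, and $\preceq$ is the pointwise order. We identify $q\in Q$ with the
multiset that contains $q$ once and nothing else. For $X\subseteq Q$ we put
$|C|_X=\sum_{q\in X}C(q)$, and $|C|=|C|_Q$ is the size of $C$.

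\subsection{Protocols and networks}

\begin{definition}
A \emph{protocol} $P=(Q,\Sigma,\qin,T)$ consists of finite sets $Q$ of states
and $\Sigma$ of messages, an initial state $\qin\in Q$, and a set $T$ of
transitions. A transition is a \emph{broadcast} $(q,!!a,q')$, a
\emph{rendez-vous} $(q,!a,q')$, or a \emph{reception} $(q,?a,q')$, with
$q,q'\in Q$ and $a\in\Sigma$. The first two kinds are \emph{sending}
transitions.

Let $R(q)$ be the set of messages $a$ such that some reception $(q,?a,q')$ is
in $T$. We call $q$ an \emph{action state} if $R(q)=\emptyset$, and a
\emph{waiting state} otherwise. The protocol is \emph{Wait-Only} if every
sending transition starts in an action state.
\end{definition}

A \emph{broadcast protocol} sends only by broadcast, and a \emph{rendez-vous
protocol} only by rendez-vous. The internal actions allowed in~\cite{GSS24}
need no separate treatment: each amounts to sending, in either mode, a message
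that no state receives.

A \emph{configuration} is a non-empty multiset over $Q$. We think of it as a
set of processes, each with a state. In a \emph{step} $C\to C'$, one process,
the \emph{sender}, takes a sending transition, say with message $a$. A
\emph{listener} is any other process whose state $p$ satisfies $a\in R(p)$. The
\emph{receivers} of the step are chosen as follows.
\begin{itemize}[nosep]
\item In a broadcast, all listeners are receivers.
\item In a rendez-vous, exactly one listener is a receiver, unless there is no
listener. In that case there is no receiver and the message is \emph{lost}.
\end{itemize}
Each receiver takes a transition labelled $?a$, and all remaining processes
keep their state. In particular, sending is never blocked. An \emph{execution}
is a finite sequence of steps, and $\to^*$ is the reflexive and transitive
closure of $\to$.

\begin{example}\label{ex:run}
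The following Wait-Only protocol $P_0$ is adapted from~\cite{GSS24}. Its
sending transitions are $(\qin,!a,p_1)$ and $(\qin,!b,p_2)$, and its receptions
are $(p_i,?a,u)$ and $(p_i,?b,u)$ for $i=1,2$. In the execution
\[
3\cdot\qin\;\to\;2\cdot\qin+p_1\;\to\;\qin+u+p_2\;\to\;2\cdot u+p_1,
\]
the first message is lost and the next two are received.
\end{example}

\subsection{Coverability problems}

A configuration $C$ is \emph{reachable} if $n\cdot\qin\to^*C$ for some
$n\geq1$. Every multiset $M\preceq C$ is then \emph{coverable (with $n$
processes)}. In particular the empty multiset is coverable, and so is every
sub-multiset of a coverable multiset. We study two problems.
\begin{itemize}[nosep]
\item \SCover: given a protocol and a state $q_f$, is $q_f$ coverable?
\item \CCover: given a protocol and a configuration $C_f$, is $C_f$ coverable?
\end{itemize}
If $\qin$ is a waiting state of a Wait-Only protocol, then no step leaves
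$n\cdot\qin$ and both problems are trivial. From now on, $P=(Q,\Sigma,\qin,T)$
is Wait-Only and $\qin$ is an action state.

\paragraph{Results.}
Table~\ref{tab} lists what we prove (Theorems~\ref{thm:state}, \ref{thm:conf}
and~\ref{thm:rdv}). The upper bounds allow the multiplicities of $C_f$ to be
written in binary, while the lower bounds only use multiplicities $0$ and $1$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Wait-Only protocols & \SCover & \CCover\\ \hline\hline
with both kinds of sending & P-complete & \pspace-complete\\ \hline
with broadcast only & P-complete & \pspace-complete\\ \hline
with rendez-vous only & P-complete & P-complete\\ \hline
\end{tabular}
\caption{The classification of~\cite{GSS23,GSS24}, reproved here.}\label{tab}
\end{table}

\section{Preliminary properties}\label{sec:prelim}

Additional processes never prevent an execution, and those in action states are
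not disturbed by it.

\begin{lemma}\label{lem:add}
If $C\to^*C'$ and $E\in\nat^Q$, then $C+E\to^*C'+E'$ for some $E'$ such that
$E'(q)\geq E(q)$ for every action state $q$.
\end{lemma}

\begin{proof}
By induction it suffices to treat one step. The processes of $C$ move as
before. If the step is a broadcast, the listeners in $E$ receive it as well. If
it is a rendez-vous whose message was lost in $C$, one listener in $E$ receives
it, if there is one. No other process of $E$ moves. This is a legal step, and a
process in an action state is never a listener.
\end{proof}

It follows that a process in any coverable action state can be supplied on
demand.

\begin{lemma}\label{lem:helper}
Let $M$ be coverable with $m$ processes, and let $q$ be an action state that is
coverable with $n$ processes. If $M+q\to N$, then $N$ is coverable with $m+n$
processes.
\end{lemma}

\begin{proof}
Let $n\cdot\qin\to^*q+E$ and $m\cdot\qin\to^*M+F$. We run these two executions
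and then the step $M+q\to N$, using Lemma~\ref{lem:add} each time. As $\qin$
and $q$ are action states, we obtain, for some $E'$ and $E''$,
\[
(m+n)\cdot\qin\;\to^*\;m\cdot\qin+q+E\;\to^*\;M+F+q+E'\;\to^*\;N+E''.\qedhere
\]
\end{proof}

\section{\SCover\ is P-complete}\label{sec:state}

\subsection{Upper bound}

Let $S$ be the least set of states that contains $\qin$ and satisfies, for
every sending transition from a state $q\in S$ to a state $q'$, with message
$a$:
\begin{enumerate}[(a),nosep]
\item $q'\in S$;
\item $p'\in S$ whenever $p\in S$ and $(p,?a,p')\in T$.
\end{enumerate}
It is computed in polynomial time by adding one state at a time.

\begin{lemma}\label{lem:S}
A state is coverable if and only if it belongs to $S$. In that case it is
coverable with at most $2^{|Q|}$ processes.
\end{lemma}

\begin{proof}
If all processes are in $S$ before a step, then by (a) and (b) they are in $S$
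after it. So $S$ contains every coverable state.

Conversely, let $s_0=\qin,s_1,s_2,\dots$ be the states of $S$ in the order in
which they are added. We show by induction that $s_i$ is coverable with at most
$2^i$ processes. This is clear for $s_0$. If $s_i=q'$ is added by (a), cover
$q$ and take the sending transition. If $s_i=p'$ is added by (b), then $q$ is
an action state and $p+q\to p'+q'$. By Lemma~\ref{lem:helper}, $p'$ is
coverable with at most $2^{i-1}+2^{i-1}$ processes.
\end{proof}

\subsection{Lower bound}

A \emph{path system} consists of a finite set $V$, a subset $V_0\subseteq V$
and a relation $\Delta\subseteq V^3$. Its set $A$ of \emph{accessible} elements
is the least superset of $V_0$ such that $(x,y,z)\in\Delta$ and $y,z\in A$
imply $x\in A$. Deciding whether a given element is accessible is P-complete
under logarithmic-space reductions~\cite{Cook74}.

Given a path system, take the states $\qin$ and $x,\hat x$ for $x\in V$, the
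messages $V\uplus\{\#\}$, and the transitions
\[
(\qin,!\#,x)\ \text{ for }x\in V_0,\qquad
(x,!x,\hat x)\ \text{ for }x\in V,\qquad
(\hat y,?z,x)\ \text{ for }(x,y,z)\in\Delta.
\]
This protocol is Wait-Only and can be built in logarithmic space. Rule (a) puts
$V_0$ in $S$, and it puts $\hat x$ in $S$ when $x\in S$. Rule (b) puts $x$ in
$S$ when $(x,y,z)\in\Delta$ and $\hat y,z\in S$. Hence
$S=\{\qin\}\cup\{x,\hat x\mid x\in A\}$, and by Lemma~\ref{lem:S} an element of
$V$ is coverable exactly when it is accessible. The set $S$ does not change if
every $!$ is replaced by $!!$. We have proved the following.

\begin{theorem}\label{thm:state}
For Wait-Only protocols, \SCover\ is P-complete. It remains so for Wait-Only
broadcast protocols and for Wait-Only rendez-vous protocols.
\end{theorem}

\section{\CCover\ is \pspace-complete}\label{sec:conf}

\subsection{The abstract rule}

Fix a target $C_f$ and let $K=|C_f|$. We work in a finite graph whose vertices
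are the configurations of size $K$.

\begin{definition}
For configurations $M,M'$ of size $K$, we write $M\Rightarrow M'$ if
\[
M+q\;\to\;M'+r\qquad\text{for some action state $q\in S$ and some state $r$.}
\]
\end{definition}

The forgotten process, in state $r$, need not be the one that was added. In
Example~\ref{ex:run}, with $K=2$, we have
$2\cdot\qin\Rightarrow\qin+p_1\Rightarrow u+p_2\Rightarrow2\cdot u$. Each edge
adds a process in $\qin$, and the forgotten processes are in $\qin$, $\qin$ and
$p_1$.

\subsection{Completeness and soundness}

\begin{lemma}\label{lem:complete}
If $C_f$ is coverable, then $K\cdot\qin\Rightarrow^*C_f$.
\end{lemma}

\begin{proof}
Let $n\cdot\qin=C_0\to\dots\to C_\ell\succeq C_f$. By Lemma~\ref{lem:add} we
may assume $n>K$. We show by induction on $i$ that
$K\cdot\qin\Rightarrow^*M'$ for every $M'\preceq C_i$ of size $K$. For $i=0$ we
have $M'=K\cdot\qin$.

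Let $i>0$, and let $I$ be a set of $K$ processes whose states in $C_i$ form
$M'$. If $I$ contains neither the sender nor a receiver of the step
$C_{i-1}\to C_i$, then $M'\preceq C_{i-1}$ and the induction hypothesis
applies.

Otherwise, choose a set $J\supseteq I$ of $K+1$ processes that contains the
sender and, if the step is a rendez-vous with a receiver, that receiver. This
is possible: at most two processes are prescribed, and when there are two, one
of them is already in $I$. The restriction of the step to $J$ is a legal step.
Indeed, a broadcast is received by all listeners in $J$, a received rendez-vous
has its receiver in $J$, and a lost message has no listener in $J$.

This restricted step has the form $M+q\to M'+r$, where $q$ is the state of the
sender in $C_{i-1}$ and $M\preceq C_{i-1}$ consists of the states of the other
$K$ processes of $J$. The state $q$ is a coverable action state, so
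$M\Rightarrow M'$. The induction hypothesis applied to $M$ concludes the proof.
\end{proof}

\begin{lemma}\label{lem:sound}
If a path of $\ell$ edges $\Rightarrow$ leads from $K\cdot\qin$ to $M$, then
$M$ is coverable with at most $K+\ell\cdot2^{|Q|}$ processes.
\end{lemma}

\begin{proof}
The multiset $K\cdot\qin$ is coverable with $K$ processes. By
Lemmas~\ref{lem:helper} and~\ref{lem:S}, each edge preserves coverability at
the cost of at most $2^{|Q|}$ more processes.
\end{proof}

\subsection{Upper bound}

By the last two lemmas, $C_f$ is coverable if and only if
$K\cdot\qin\Rightarrow^*C_f$. To decide this, compute $S$ and guess a path edge
by edge, storing only the current vertex as a vector in $\{0,\dots,K\}^Q$. An
edge is certified by $q$, $r$, the sending transition, and the number of
processes that take each reception. These data can be guessed and checked in
space polynomial in the size of $P$ and in $\log K$. Nondeterministic
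polynomial space equals \pspace~\cite{Sav70}, so \CCover\ is in \pspace.

\begin{remark}
The graph has at most $|Q|^K$ vertices. Hence a coverable configuration of size
$K$ is coverable with at most $K+2^{|Q|}|Q|^K$ processes. The cut-off
of~\cite{GSS24} is $K+2^{2|Q|}|Q|^K$.
\end{remark}

\subsection{Lower bound}

It is \pspace-complete to decide whether given complete deterministic finite
automata $\mathcal A_1,\dots,\mathcal A_n$ over an alphabet $\Gamma$ accept a
common word~\cite{Kozen77}. By appending a fresh end marker to all the
languages, we may assume that each $\mathcal A_i$ has a single accepting state
$q_i^f$. Let $Q_i$ be its set of states, these sets being disjoint, and let
$q_i^0$ be its initial state and $\delta_i$ its transition function.

We build a broadcast protocol with states
$\{\qin\}\uplus Q_1\uplus\dots\uplus Q_n$ and messages $\Gamma\uplus\{\#\}$.
For all $i$, all $q\in Q_i$ and all $a\in\Gamma$, it has the transitions
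\[
(\qin,!!a,\qin),\qquad(q,?a,\delta_i(q,a)),\qquad
(\qin,!!\#,q_i^0),\qquad(q,?\#,q_i^0).
\]
Thus a process that enters an automaton resets all the automata. The protocol
is Wait-Only, since $\qin$ is the only state that sends and it receives
nothing. Let $C_f=q_1^f+\dots+q_n^f$.

Consider an execution from $m\cdot\qin$. Before the first $\#$, all processes
are in $\qin$. Afterwards, by induction on the execution, every process in
$Q_i$ is in the state that $\mathcal A_i$ reaches on $w$, where $w\in\Gamma^*$
is the word broadcast since the latest $\#$. So if $C_f$ is covered, all the
automata accept the same word $w$. Conversely, if they all accept $w$, then
$n+1$ processes cover $C_f$: one process enters each automaton, and the last
one broadcasts $w$. Together with the upper bound, this gives the following.

\begin{theorem}\label{thm:conf}
For Wait-Only protocols, \CCover\ is \pspace-complete. It remains so for
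Wait-Only broadcast protocols.
\end{theorem}

\section{\CCover\ is P-complete for rendez-vous protocols}\label{sec:rdv}

In this section $P$ has no broadcast. We add to it a loop $(\qin,!\#,\qin)$
with a fresh message $\#$, which does not change the reachable configurations.

\subsection{Splits and mutexes}

A transition $(q,!a,q')$ is \emph{usable} if $q\in S$. A \emph{split} is a
triple $(p,p',q')$ such that $p\in S$ and, for some message $a$, there are a
reception $(p,?a,p')$ and a usable transition $(q,!a,q')$. Since the sender can
be supplied, a split replaces one process in $p$ by two processes, in $p'$ and
$q'$, and affects nobody else.

Let $G$ be the directed graph on $S$ with an edge from $p$ to $p'$ and an edge
from $p$ to $q'$ for every split $(p,p',q')$. We write $p\leadsto r$ if $G$ has
a path, possibly empty, from $p$ to $r$.

\begin{lemma}\label{lem:moves}
\leavevmode
\begin{enumerate}[(i),nosep]
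\item If $M+p$ is coverable and $(p,p',q')$ is a split, then $M+p'+q'$ is
coverable.
\item If $M+p$ is coverable and $p\leadsto r$, then $M+r$ is coverable.
\item If $M$ is coverable, $(q,!a,q')$ is usable, and no state occurring in $M$
can receive $a$, then $M+q'$ is coverable.
\item For every $r\in S$ there is a usable transition $(q,!a,q')$ with
$q'\leadsto r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (iii) are Lemma~\ref{lem:helper} applied to the steps
$M+p+q\to M+p'+q'$ and $M+q\to M+q'$. Item (ii) follows by applying (i) along a
path. Item (iv) holds by induction on the construction of $S$: the state $\qin$
and the states added by (a) are targets of usable transitions, and a state
added by (b) has an incoming edge from an earlier state.
\end{proof}

\begin{definition}
Let $X\subseteq S$. An \emph{entry} of $X$ is a usable transition $(q,!a,q')$
with $q'\in X$. The set $X$ is a \emph{mutex} if
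\begin{enumerate}[(M1),nosep]
\item $|p'+q'|_X\leq|p|_X$ for every split $(p,p',q')$, and
\item $a\in R(r)$ for every entry $(q,!a,q')$ of $X$ and every $r\in X$.
\end{enumerate}
\end{definition}

\begin{example}
In the protocol $P_0$ of Example~\ref{ex:run}, the splits are $(p_i,u,p_j)$ for
$i,j\in\{1,2\}$, and $\{p_1,p_2\}$ is a mutex. If we delete the reception
$(p_1,?b,u)$, the only non-empty mutex is $\{p_2\}$. The state $p_1$ can then
hold any number of processes: send $b$ and $a$ alternately, and let the process
in $p_2$ receive each $a$.
\end{example}

\subsection{Completeness}

A mutex never holds two processes.

\begin{lemma}\label{lem:inv}
If $D$ is coverable and $X$ is a mutex, then $|D|_X\leq1$.
\end{lemma}

\begin{proof}
We show by induction that $|C|_X\leq1$ for every reachable $C$. Condition (M2)
applied to the loop on $\qin$ gives $\qin\notin X$, so the count is initially
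$0$. A step from a reachable configuration uses a usable transition
$(q,!a,q')$. If the message is received through $(p,?a,p')$, then $(p,p',q')$
is a split, and by (M1) the count does not increase. If the message is lost,
the count can increase only if $q'\in X$. In that case, by (M2), any process in
$X$ other than the sender would have been a listener. So there was none, and
the new count is $1$.
\end{proof}

\subsection{Soundness}

Conversely, mutexes account for every failure of coverability within $S$.

\begin{lemma}\label{lem:key}
If $D\in\nat^S$ is not coverable, then some strongly connected component $X$ of
$G$ is a mutex with $|D|_X\geq2$.
\end{lemma}

\begin{proof}
We may assume that $D$ is $\preceq$-minimal among the uncoverable multisets. It
is not empty. For $s\in S$ let $X_s=\{r\in S\mid r\leadsto s\}$. Among the
states occurring in $D$, choose $s$ such that $X=X_s$ is minimal for inclusion.
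Write $D=M+s$, so that $M$ is coverable. Since $X$ is closed under predecessors
in $G$, we have:
\begin{quote}
$(*)$\quad If $(q,!a,q')$ is an entry of $X$, then every $p\in S$ with
$a\in R(p)$ has an edge to $q'$, and therefore belongs to $X$.
\end{quote}
Below, (i)--(iv) refer to Lemma~\ref{lem:moves}.

\smallskip
\emph{$X$ is a strongly connected component and $|D|_X\geq2$.}
Let $r\in X$. By (iv) there is an entry $(q,!a,q')$ of $X$ with
$q'\leadsto r\leadsto s$. Some state $p$ occurring in $M$ can receive $a$.
Otherwise $M+q'$ would be coverable by (iii), and then $M+s=D$ would be
coverable by (ii). By $(*)$ we have $p\in X$, so $X_p\subseteq X$, and $X_p=X$
by the choice of $s$. Hence $s\leadsto p\leadsto q'\leadsto r$. As $r\in X$ was
arbitrary, $X$ is the component of $s$. Moreover $p+s\preceq D$, so
$|D|_X\geq2$.

\smallskip
\emph{$X$ is a mutex.}
Let $k=|M|_X\geq1$, and let $N$ be the part of $M$ outside $X$. By (ii), moving
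processes from one state of $X$ to another preserves coverability. Since $M$ is
coverable and $D$ is not, it follows that
\begin{quote}
$(**)$\quad $N+k\cdot r$ is coverable for every $r\in X$, but $N+L$ is not
coverable for any $L\in\nat^X$ of size $k+1$.
\end{quote}
Suppose that a split $(p,p',q')$ violates (M1). As $X$ is closed under
predecessors, this means that $p$, $p'$ and $q'$ all lie in $X$. Applying (i)
to $N+k\cdot p$ shows that $N+(k-1)\cdot p+p'+q'$ is coverable, contradicting
$(**)$.

Suppose that an entry $(q,!a,q')$ and a state $r\in X$ violate (M2), that is,
$a\notin R(r)$. By $(*)$, no state occurring in $N$ can receive $a$ either.
Applying (iii) to $N+k\cdot r$ shows that $N+k\cdot r+q'$ is coverable, again
contradicting $(**)$.
\end{proof}

\subsection{The polynomial time algorithm}

Lemmas~\ref{lem:S}, \ref{lem:inv} and~\ref{lem:key} combine into an explicit
description of the coverable configurations.

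\begin{corollary}\label{cor:char}
A configuration $C_f$ of a Wait-Only rendez-vous protocol is coverable if and
only if all its states belong to $S$ and $|C_f|_X\leq1$ for every strongly
connected component $X$ of $G$ that is a mutex.
\end{corollary}

There are at most $|T|^2$ splits. So in polynomial time we can compute $S$, $G$
and its components, test (M1) and (M2) on each component, and check $C_f$.
Hardness follows from Theorem~\ref{thm:state}, because \SCover\ is the special
case $|C_f|=1$.

\begin{theorem}\label{thm:rdv}
For Wait-Only rendez-vous protocols, \CCover\ is P-complete.
\end{theorem}

\section{Conclusion}

All three upper bounds come from one fact: a sender can be prepared in advance
and kept waiting in an action state. With broadcasts, what remains is a
reachability question on $K$ processes, which still move together and can
simulate a product of automata. Without broadcasts, the processes can be moved
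one at a time along a graph, and what remains is a family of disjoint mutexes.
Corollary~\ref{cor:char} also recovers, in the broadcast-free case, two facts
that are expressed by the token-sets of~\cite{GSS23,GSS24}. A coverable state
holds either at most one process or arbitrarily many, and a configuration is
coverable as soon as its sub-multisets of size at most two are.

\end{document}
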